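# Random numerical bases and gaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** The energies of the Generalized Random Energy Model are almost surely distinct, and the model has therefore been read as a random numerical base. We determine the precision needed to decode such a base. For any finite tree and any variances we give an exact formula for the law of the smallest gap between two energies, and we find its order up to universal constants. The rescaled gap has a universal stretched exponential tail, whose exponent $2/3$ is optimal. We also give necessary and sufficient conditions for an exponential limit law, and for a countable set of patterns to be decodable at finite precision. We apply the results to $p$-adic bases and to the mixed base of the Primon gas.

&nbsp;

The $p$-adic description of Replica Symmetry Breaking goes back to Parisi and Sourlas [1] and to Avetisov, Bikulov and Kozyrev [2]. Franchini [3] recast it in kernel language. He observed that the Hamiltonian of the Generalized Random Energy Model (GREM) [4] is almost surely injective, so that it can serve as a numerical base. That statement does not say how accurately an energy must be known before its digits can be recovered. The answer is governed by the smallest gap $\Delta$ between two energies.

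Our main result is a sharp quantitative form of this injectivity. Let $S$ be $\sqrt{2/\pi}$ times the sum, over all pairs of patterns, of the inverse standard deviation of their energy difference. For every finite tree, every choice of variances and every $t>0$, we prove
$$
t-11t^2\le \mathbb P(S\Delta\le t)\le t,\qquad \mathbb P(S\Delta>t)\le \exp\big(-c\min\{t,t^{2/3}\}\big), \tag{1}
$$
where $c>0$ is a universal constant. The exponent $2/3$ cannot be improved (Proposition 11). We also obtain the exact law of $\Delta$ (Theorem 1), a criterion for countable sets of patterns (Corollary 7), and a criterion for $S\Delta$ to be asymptotically exponential (Theorem 9).

The closest work on the GREM is that of Bovier and Kurkova [6] on the local REM conjecture [5]. It describes the levels near one prescribed energy, for a fixed number of hierarchies, whereas $\Delta$ involves the whole spectrum. Poisson limits for smallest gaps are known for independent samples [7], random matrices [8] and zeros of stationary Gaussian processes [9]. The exponent $2/3$ is familiar from the Edwards model [10]. Bovier, Hartung and den Hollander [11] found it in the minimal cost of a self-repellent binary branching random walk, leaving entropy aside. We are not aware of an earlier form of (1), or of the two criteria.

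## 1. Patterns and gaps

Let $T$ be a finite rooted tree. Each vertex $v$ other than the root labels the edge to its parent $v^-$. These edges carry independent centered Gaussian variables $J_v$ of variance $\gamma_v^2>0$. Let $M(v)$ be the sum of the $J$'s along the path from the root to $v$.

The *patterns* form an arbitrary set $\mathcal A$ of $n\ge2$ vertices. In the GREM the vertices are the prefixes $a_1\dots a_i$, the patterns are the leaves, and $M$ is the map $M_J$ of [3].

For an unordered pair of patterns $e=\{a,b\}$, put $D_e=M(a)-M(b)$, with either sign, and let $d_e=d(a,b)$ be its standard deviation. The function $d$ is a metric on the vertices, and $d^2$ is additive along paths. We define
$$
\Delta=\min_e|D_e|,\qquad s=\sum_e\frac1{d_e},\qquad S=\sqrt{2/\pi}\;s. \tag{2}
$$
A reading of an energy with error below $\Delta/2$ identifies the pattern, while a reading with error $\Delta/2$ can be ambiguous. The bijection onto $\{0,\dots,n-1\}$ defined by the base is the rank
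$$
R(a)=\#\{b\in\mathcal A:\ M(b)<M(a)\}.
$$

Only differences matter, so we consider $M$ modulo constants. On the whole tree its density is proportional to $\exp[-\frac12\sum_v(f(v)-f(v^-))^2/\gamma_v^2]$. We integrate out the vertices outside $\mathcal A$ one at a time, using the star–mesh identity of network theory [13]:
$$
\sum_jc_j(x-y_j)^2=\bar c\,(x-\bar y)^2+\sum_{j<k}\frac{c_jc_k}{\bar c}(y_j-y_k)^2,
$$
where $\bar c=\sum_j c_j$ and $\bar y=\sum_j c_jy_j/\bar c$. The weights stay nonnegative, and integrating over $x$ amounts to minimizing over $x$. Hence the energies of the patterns have density proportional to $e^{-\mathcal E(y)/2}$, where
$$
\mathcal E(y)=\sum_{\{a,b\}}c_{ab}(y_a-y_b)^2=\min_{f|_{\mathcal A}=y}\ \sum_v\frac{(f(v)-f(v^-))^2}{\gamma_v^2},\qquad c_{ab}\ge0. \tag{3}
$$
We write $\mathcal E(\cdot,\cdot)$ for the associated bilinear form.

The change of variables that solves the hard-rod gas [12] now gives the law of $\Delta$.

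**Theorem 1.** *For every $\varepsilon\ge0$,*
$$
\mathbb P(\Delta>\varepsilon)=\mathbb E\exp\Big[-\varepsilon\,\mathcal E(M,R)-\frac{\varepsilon^2}2\mathcal E(R)\Big]. \tag{4}
$$

*Proof.* On the set of vectors $y$ with a given ordering, the rank $R(y)$ is constant. The translation $y\mapsto y+\varepsilon R(y)$ maps this set onto its part where all consecutive gaps exceed $\varepsilon$. Summing over the orderings,
$$
\mathbb P(\Delta>\varepsilon)=\frac{\int e^{-\mathcal E(y+\varepsilon R(y))/2}\,dy}{\int e^{-\mathcal E(y)/2}\,dy}. \tag{5}
$$
Expanding the quadratic form gives (4). ∎

Let $g_1,\dots,g_{n-1}$ be the gaps between consecutive energies. We may label them in any way that depends only on the ordering. Given the ordering, each $|y_a-y_b|$ is a sum of gaps. By (3), the joint density of the gaps is therefore nonincreasing in each of them. We will use this in the following form.

**Lemma 2.** *Let $w_i>0$ be thresholds depending only on the ordering, and let $I=\{i:g_i\le w_i\}$. There are variables $U_i\ge g_i$, $i\in I$, which, given the ordering and $I$, are independent and uniform on $[0,w_i]$. In particular,*
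$$
\mathbb P(\Delta>\varepsilon\mid\text{ordering},I)\le\exp\Big(-\varepsilon\sum_{i\in I}\frac1{w_i}\Big). \tag{6}
$$

*Proof.* Given the ordering and $I$, the gaps range over a product set, on which their density is nonincreasing in each coordinate. Reveal the gaps of $I$ one at a time. The conditional density of the next gap is nonincreasing on $(0,w_i]$, so its distribution function satisfies $F_i(x)\ge x/w_i$ there.

The variables $U_i=w_iF_i(g_i)$ are independent and uniform [15], and $U_i\ge g_i$. The event $\Delta>\varepsilon$ forces $U_i>\varepsilon$ for all $i\in I$, which gives (6). ∎

## 2. Small gaps

Give the pair $e$ the weight $\omega_e=1/(s\,d_e)$, and let $\omega_*=\max_e\omega_e$. The weights sum to one. We write $\langle\cdot\rangle$ for the average over two independent pairs $e,f$ of law $\omega$.

Let $\rho_{ef}$ be the correlation of $D_e$ and $D_f$. Put $Z_{ef}=(1-\rho_{ef}^2)^{-1/2}$ for $e\ne f$, and $Z_{ee}=0$. Finally, let $\delta_{ef}=\max_{x\in f}\min_{a\in e}d(x,a)$. The next estimate is a form of local nondeterminism [14].

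**Lemma 3.** *For $e\neq f$ we have $Z_{ef}\le\sqrt3\max\{1,d_f/\delta_{ef}\}$. Moreover, $\langle Z\rangle\le20$.*

*Proof.* Write $e=\{a,b\}$ and $f=\{x,y\}$, where $x$ attains $\delta_{ef}$, and set $m=\min\{d_f,\delta_{ef}\}>0$. On the three paths from $x$ to $y$, $a$ and $b$, define
$$
h(v)=\big(1-d(x,v)^2/m^2\big)_+,
$$
and extend $h$ with zero increments on all other edges. Then $h(x)=1$ and $h(y)=h(a)=h(b)=0$. The increments $h_v=h(v)-h(v^-)$ satisfy $|h_v|\le\gamma_v^2/m^2$ and $\sum_v|h_v|\le3$. Hence $\sum_v h_v^2/\gamma_v^2\le3/m^2$.

For any real $\theta$, write $D_f-\theta D_e=\sum_v\alpha_vJ_v$. The same combination of the increments of $h$ is $\sum_v\alpha_vh_v=\pm1$. By Cauchy–Schwarz, $\operatorname{Var}(D_f-\theta D_e)\ge m^2/3$. Minimizing over $\theta$ gives $d_f^2(1-\rho_{ef}^2)\ge m^2/3$, which is the first claim.

Let $P(r)$ be the number of pairs at distance at most $r$, so that $s=\int_0^\infty P(r)r^{-2}dr$. Fix $e$. Consider the two closed balls of radius $r$ in $\mathcal A$ centered at its points, and let $k$ be the size of the larger one. Then
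$$
\#\{f\ne e:\delta_{ef}\le r\}\le\binom{2k}2-1\le5\binom k2\le5P(2r).
$$
Integrating against $r^{-2}dr$ gives $\sum_{f\ne e}1/\delta_{ef}\le10s$. Therefore $\sum_f\omega_fZ_{ef}\le11\sqrt3<20$. ∎

Let $K_t$ be the number of pairs with $S|D_e|\le t$. Bounding the Gaussian densities, we have
$$
t\omega_e\,e^{-t^2\omega_e^2}\le\mathbb P(S|D_e|\le t)\le t\omega_e, \tag{7}
$$
$$
\mathbb P(S|D_e|\le t,\ S|D_f|\le t)\le t^2\omega_e\omega_fZ_{ef}\qquad(e\ne f). \tag{8}
$$
Consequently,
$$
te^{-t^2\omega_*^2}\le\mathbb EK_t\le t,\qquad\mathbb EK_t(K_t-1)\le\langle Z\rangle t^2\le20t^2. \tag{9}
$$

**Proposition 4.** *For every $t>0$ we have $t-11t^2\le\mathbb P(S\Delta\le t)\le t$.*

*Proof.* Take expectations in $K_t-\binom{K_t}2\le\mathbb I(K_t\ge1)\le K_t$, and use $te^{-t^2}\ge t-t^2$. ∎

## 3. Extension to large gaps

Two moments do not show that $\Delta$ is unlikely to be much larger than $1/S$. For this we first study the patterns as seen from one center, and then cut the tree recursively.

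**Lemma 5.** *Fix $a_0\in\mathcal A$. List the other patterns so that $r_k=d(a_0,a_k)$ is nondecreasing, and put $\Lambda=\sum_{k=1}^{n-1}k/r_k$. Then, for every $\varepsilon>0$,*
$$
\mathbb P(\Delta>\varepsilon)\le5\exp\Big[-\tfrac12(\varepsilon\Lambda/32)^{2/3}\Big]. \tag{10}
$$

*Proof.* Let $g_k$ be the gap adjacent to $M(a_k)$ on the side of $M(a_0)$. This labels every gap exactly once and depends only on the ordering. For $L>0$, choose the thresholds $w_k=32Lr_k/k$, and give the index $k$ the weight $k/r_k$.

Call $k$ *far* if $|M(a_k)-M(a_0)|>Lr_k$. This has probability at most $e^{-L^2/2}$. By Markov's inequality, the far indices have total weight at most $\Lambda/4$, except on an event of probability at most $4e^{-L^2/2}$.

To treat the other indices, set
$$
F(r)=2\sum_j\frac{j}{\max\{r_j,r\}^2},\qquad\text{so that}\qquad\int_0^\infty F(r)\,dr=4\Lambda.
$$
For $r\le r_k$, the terms $j\le k$ give $F(r)\ge k^2/r_k^2$. If $k$ is not far, its gap lies within distance $Lr_k$ of $M(a_0)$. The gaps are disjoint intervals, so
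$$
\sum_{k\text{ not far}}g_k\frac{k^2}{r_k^2}\le\int_{\mathbb R}F(|x|/L)\,dx=8L\Lambda.
$$
If $g_k>w_k$, then $k/r_k<g_kk^2/(32Lr_k^2)$. Hence the indices that are not far and have $g_k>w_k$ carry weight at most $\Lambda/4$.

Outside the exceptional event, $I$ thus has weight at least $\Lambda/2$. This means that $\sum_{k\in I}1/w_k\ge\Lambda/(64L)$. By (6),
$$
\mathbb P(\Delta>\varepsilon)\le4e^{-L^2/2}+e^{-\varepsilon\Lambda/(64L)}.
$$
The choice $L^3=\varepsilon\Lambda/32$ gives (10). ∎

**Theorem 6.** *There are universal constants $c,C>0$ such that (1) holds for every finite tree, all variances and every set of at least two patterns. In particular, $\frac12\le S\,\mathbb E\Delta\le C$.*

*Proof.* Fix $\varepsilon>0$ and put $u=-\log\mathbb P(\Delta>\varepsilon)$. We prove by induction on $n$ that
$$
\varepsilon S\le C_2(u+u^{3/2}) \tag{11}
$$
for a universal constant $C_2\geq2$. Sets with at most one pattern have $S=u=0$ by convention.

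Proposition 4 gives $u\ge\frac12\min\{\varepsilon S,\frac1{22}\}$. If $u<1/44$, then $\varepsilon S\le2u$ and (11) holds. Assume from now on that $u\ge1/44$. For every center $a_0$, Lemma 5 then gives
$$
\varepsilon\Lambda\le32(2u+2\log5)^{3/2}\le C_1u^{3/2}, \tag{12}
$$
where $C_1\ge1$ is universal.

The energy differences inside disjoint subtrees are independent. So the exponents of the sets of patterns lying in disjoint subtrees add up to at most $u$. In particular, at most one side of an edge has exponent above $u/2$. Orient each edge toward that side if it exists, and arbitrarily otherwise.

A finite oriented tree has a vertex $o$ with no outgoing edge. Let $\mathcal A_j$ be the sets of patterns in the components of $T\setminus\{o\}$, with parameters $S_j$ and $u_j$. Then
$$
u_j\le u/2,\qquad\sum_ju_j\le u.
$$
Since $u_j<u$, each $\mathcal A_j$ is a proper subset of $\mathcal A$, and the induction hypothesis applies to it.

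Every pair not contained in a single $\mathcal A_j$ is joined through $o$. List the patterns as $b_0,b_1,\dots$ so that $\ell_k=d(o,b_k)$ is nondecreasing. A pair $\{b_i,b_k\}$ with $i<k$ that is joined through $o$ has distance at least $\ell_k$. These pairs therefore contribute at most $\sum_{k\ge1}k/\ell_k$ to $s$.

Take $a_0=b_0$ in Lemma 5. The patterns $b_1,\dots,b_k$ lie within $2\ell_k$ of $b_0$, so $r_k\le2\ell_k$. The contribution above is thus at most $2\Lambda$. By (12) and the induction hypothesis,
$$
\varepsilon S\le C_2\sum_j(u_j+u_j^{3/2})+2C_1u^{3/2}\le C_2u+\Big(\frac{C_2}{\sqrt2}+2C_1\Big)u^{3/2}.
$$
The choice $C_2=7C_1$ closes the induction.

With $t=\varepsilon S$, (11) gives $u\ge\min\{t,t^{2/3}\}/(2C_2)$. Together with Proposition 4, this proves (1). Integrating over $t$ gives the bounds on the mean. ∎

Decoding every pattern thus takes $\log_2S+O(1)$ binary digits after the point. The error term is tight, uniformly over all bases.

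The uniformity also lets us pass to infinite sets. On a countable set of vertices the map $M$ is always almost surely injective, by the argument of [3]. The question is whether a single finite precision suffices.

**Corollary 7.** *Let $T$ and $\mathcal A$ be countable, and let $\Delta=\inf_e|D_e|$. If $\sum_e1/d_e<\infty$, then $\Delta>0$ almost surely. Otherwise $\Delta=0$ almost surely.*

*Proof.* In the first case, $\mathbb P(\Delta<\varepsilon)\le\varepsilon S$ by a union bound. In the second case, apply (1) to finite subsets whose parameter $S$ tends to infinity. ∎

For example, take all natural numbers as patterns, let the parent of $m\ge1$ be $\lfloor m/p\rfloor$, and set $\gamma_m=m^\alpha$ with $\alpha>0$. For $m'<m$ the distance $d(m,m')$ is comparable to $m^\alpha$. This base can be decoded at finite precision exactly when $\alpha>2$.

## 4. Poisson limit

We now consider an arbitrary sequence of finite bases, and take all limits along this sequence. The relevant parameter is the mean square correlation
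$$
\kappa=\langle\rho^2\rangle=\sum_{e,f}\omega_e\omega_f\rho_{ef}^2\ \ge\ \omega_*^2. \tag{13}
$$

**Lemma 8.** *Assume that $\omega_*\to0$.*

*(i) For $z\ge7$ we have $\limsup\,\langle Z\,\mathbb I(Z>z)\rangle\le24/z$.*

*(ii) Fix $\tau>0$ and apply Lemma 2 with all $w_i=\tau/S$. For each fixed $t\le\tau$, with probability tending to one,*
$$
|I|=K_\tau\qquad\text{and}\qquad\#\{i:Sg_i\le t\}=\#\{i\in I:SU_i\le t\}.
$$
*In particular, for $0<t<\tau$,*
$$
\mathbb P(S\Delta>t)=\mathbb E(1-t/\tau)^{K_\tau}+o(1). \tag{14}
$$

*Proof.* Put $s_a=\sum_{b\ne a}1/d(a,b)$ and $\chi=\max_as_a/s$. In the notation of Lemma 5 with center $a$, the pattern $a_k$ is within $2r_k$ of its $k$ predecessors. So $\sum_kk/r_k\le2s$. Splitting $s_a=\sum_k1/r_k$ at $k=m$ gives $\chi\le m\omega_*+2/m$ for every integer $m\geq1$. Hence $\chi\to0$. Note also that $\sum_as_a^2\le2\chi s^2$.

(i) Suppose that $Z_{ef}>z$, and write $\delta=\delta_{ef}$. By Lemma 3,
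$$
d_f>z\delta/\sqrt3>4\delta,\qquad\omega_e\omega_fZ_{ef}\le\frac{\sqrt3}{s^2d_e\delta}.
$$
The two points of $f$ cannot both be within $\delta$ of the same point of $e$. We may therefore write $e=\{a,b\}$ and $f=\{x,y\}$ with $\delta=\max\{d(a,x),d(b,y)\}$. Then $d_e\ge d_f/2\ge z\delta/(2\sqrt3)$.

If $x\ne a$ and $y\ne b$, it follows that
$$
\frac1{d_e\delta}\le\frac{2\sqrt3}{z\,d(a,x)\,d(b,y)}.
$$
The sum of these terms is at most $8\sqrt3s^2/z$. Otherwise we may assume $y=b$, and then $d_e\delta=d(a,b)d(a,x)$. These terms sum to at most $\sum_as_a^2$. Altogether,
$$
\langle Z\,\mathbb I(Z>z)\rangle\le24/z+2\sqrt3\,\chi.
$$

(ii) If $|I|\ne K_\tau$, then two distinct pairs with a common point are both counted by $K_\tau$. By (8), this has probability at most $\tau^2\langle Z\,\mathbb I(e\cap f\ne\emptyset)\rangle$. Since $\langle\mathbb I(e\cap f\ne\emptyset)\rangle\le2\chi\to0$, part (i) shows that this probability tends to zero.

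By (9), $K_\tau$ is bounded in $L^2$ and $\mathbb EK_\tau\to\tau$. As $|I|\le K_\tau$, we obtain $\mathbb E|I|\to\tau$.

Now compare the two counts in the statement. The first is at least the second, because $g_i\le U_i$. The mean of the first is at most $t$, and the mean of the second is $(t/\tau)\mathbb E|I|\to t$. So they agree with probability tending to one. ∎

**Theorem 9.** *The variable $S\Delta$ converges in law to an exponential variable of mean one if and only if $\kappa\to0$. In that case the rescaled gaps $\{Sg_i\}$ converge to a Poisson process of unit intensity on $[0,\infty)$.*

*Proof.* Suppose that $\kappa\to0$. Then $\omega_*\to0$, and $Z\to1$ in probability under $\langle\cdot\rangle$. Lemma 8(i) gives $\langle Z\rangle\to1$. By (9),
$$
\limsup\mathbb E(K_\tau/\tau-1)^2\le1/\tau.
$$
Let $G\ge0$ be a step function supported in $[0,\tau]$. By Lemma 8(ii),
$$
\mathbb E\,e^{-\sum_iG(Sg_i)}=\mathbb E\Big(1-\frac1\tau\int(1-e^{-G})\Big)^{K_\tau}+o(1).
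$$
Letting $\tau\to\infty$ after the limit along the sequence gives $\exp[-\int(1-e^{-G})]$. This is the Laplace functional of the Poisson process. In the same way, (14) gives $\mathbb P(S\Delta>t)\to e^{-t}$.

Conversely, suppose that $\mathbb P(S\Delta>t)\to e^{-t}$ for every $t>0$. The pair of largest weight alone gives $\mathbb P(S\Delta>t)\le\exp(-\pi t^2\omega_*^2/4)$. Since $t$ is arbitrary, this forces $\omega_*\to0$. By (14), the generating function of $K_\tau$ then converges to that of a Poisson variable of mean $\tau$.

Put $\xi_e=D_e/d_e$ and $\Phi=\sum_f\omega_f(1-\xi_f^2)$. We have $\mathbb E\Phi=0$ and $\|\Phi\|_4\le60^{1/4}<3$, and
$$
\mathbb E[\Phi\mid\xi_e]=(1-\xi_e^2)\sum_f\omega_f\rho_{ef}^2.
$$
On the event $S|D_e|\le\tau$ we have $\xi_e^2\le\pi\tau^2\omega_*^2/2\to0$. By (7) and Hölder's inequality,
$$
(1+o(1))\,\tau\kappa=\mathbb E[(K_\tau-\tau)\Phi]\le3\|K_\tau-\tau\|_{4/3}.
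$$
Since $K_\tau$ is bounded in $L^2$, the last norm converges to its Poisson value, which is at most $\sqrt\tau$. Thus $\limsup\kappa\le3/\sqrt\tau$ for every $\tau$, and $\kappa\to0$. ∎

## 5. Example: Generalized Random Energy Model

Take a mixed base with radices $p_1,\dots,p_N\ge2$, and variance $\gamma_i^2$ at level $i$. Put
$$
n_q=p_1\cdots p_q,\qquad n_0=1,\qquad n=n_N,\qquad\sigma_q^2=\sum_{i>q}\gamma_i^2.
$$
The overlap $Q$ of two patterns is their number of common initial digits. There are $\frac{n^2}2(n_q^{-1}-n_{q+1}^{-1})$ pairs of overlap $q$, each at distance $\sqrt2\sigma_q$. Hence
$$
S=\frac{n^2}{2\sqrt\pi}\sum_{q=0}^{N-1}\Big(\frac1{n_q}-\frac1{n_{q+1}}\Big)\frac1{\sigma_q}. \tag{15}
$$
By Theorem 6, this formula gives the order of the smallest gap of every GREM, for any number of levels.

The criterion of Theorem 9 also becomes explicit. Let $\nu_q$ be the fraction of (15) contributed by the term $q$, and define
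$$
\Theta_i=\gamma_i^2\sum_{q<i}\frac{\nu_q}{\sigma_q^2},\qquad\vartheta=\sum_{i=1}^N\frac{\Theta_i}{n_i}. \tag{16}
$$
Notice that $\sum_i\Theta_i=1$. We claim that
$$
\vartheta^2\le\kappa\le2\vartheta. \tag{17}
$$
The exponential law therefore holds exactly when $\vartheta\to0$.

To prove (17), write $D_e/d_e=\sum_v\alpha_e(v)J_v/\gamma_v$, so that $\rho_{ef}=\sum_v\alpha_e(v)\alpha_f(v)$. By symmetry, a vertex $v$ of level $i$ satisfies $\sum_e\omega_e\alpha_e(v)^2=\Theta_i/n_i$. Also, the pairs with $\alpha_e(v)\neq0$ have total weight at most $2/n_i$. Cauchy–Schwarz gives
$$
\kappa\le\langle|\rho|\rangle\le\sum_v\Big(\sum_e\omega_e|\alpha_e(v)|\Big)^2\le2\vartheta.
$$
For the lower bound, keep only the diagonal terms below and use $\sum_i1/n_i\le1$:
$$
\kappa=\sum_{v,v'}\Big(\sum_e\omega_e\alpha_e(v)\alpha_e(v')\Big)^2\ge\sum_i\frac{\Theta_i^2}{n_i}\ge\vartheta^2.
$$

## 6. Example: $p$-adic bases

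Let $p_i=p$ and $\gamma_i=\lambda^i$, with $0<\lambda\le1$ fixed and $N\to\infty$. In this section constants may depend on $p$ and $\lambda$. For $\lambda<1$ we have $\sigma_q\asymp\lambda^q$, while for $\lambda=1$ we have $\sigma_q^2=N-q$. Formula (15) gives four regimes.

| Range | Order of $\Delta$ | Limit law of $S\Delta$ |
|---|---|---|
| $\lambda<1/p$ | $(\lambda/p)^N$ | exponential |
| $\lambda=1/p$ | $p^{-2N}/N$ | exponential |
| $1/p<\lambda<1$ | $p^{-2N}$ | nontrivial mixture of exponentials |
| $\lambda=1$ | $\sqrt N\,p^{-2N}$ | exponential |

For the last column, note that $\vartheta\to0$ if and only if $\Theta_i\to0$ for each fixed $i$. When $\lambda\le1/p$, this follows from $\Theta_i\le\sum_{q<i}\nu_q\to0$. When $\lambda=1$, it follows from $\Theta_i\le1/(N-i+1)$. In the remaining regime $\Theta_1$ stays bounded away from zero.

The value $\lambda=1/p$ corresponds to the weights of the ordinary base, whose gaps are $p^{-N}$. Making these weights random roughly doubles the number of digits needed.

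In the third regime the limit is determined by the infinite base. The series $M(a)=\sum_{i\ge1}J_{a_1\dots a_i}$ converges uniformly on the $p$-adic integers $\mathbb Z_p$, almost surely. Densities of random measures of the following kind are studied in [16, 17]. We write $\phi_d$ for the centered normal density of standard deviation $d$.

**Proposition 10.** *Let $1/p<\lambda<1$. The image of the Haar measure of $\mathbb Z_p$ under $M$ almost surely has a density $\psi\in L^2(\mathbb R)$, and*
$$
\mathbb P(p^{2N}\Delta>t)\longrightarrow\mathbb E\exp\big(-t\|\psi\|_2^2\big).
$$

*Proof.* Realize all the finite models on the same infinite tree. Let $\mathcal F_k$ be generated by the first $k$ levels, and let $M_k$ be the sum of the first $k$ terms of the series. Let $d_k(a,b)$ be the standard deviation of the remaining part of $M(a)-M(b)$. Set
$$
X=\frac1{2\pi}\int\Big|\int_{\mathbb Z_p}e^{i\xi M(a)}da\Big|^2d\xi.
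$$
We have $1/d_k\le C_k\lambda^{-Q}$, and $\lambda^{-Q}$ is integrable on $\mathbb Z_p^2$ because $p\lambda>1$. By Fubini's theorem,
$$
\mathbb E[X\mid\mathcal F_k]=\iint\phi_{d_k(a,b)}\big(M_k(a)-M_k(b)\big)\,da\,db,
$$
and this variable is bounded. Plancherel's theorem then gives the density, with $X=\|\psi\|_2^2$.

The same domination applies at depth $N>k$ to the pairs with $Q<N$. It gives $S/n^2\to\mathbb EX$. It also shows that $\mathbb E[K_\tau/\tau\mid\mathcal F_k]$ converges boundedly to $Y_k=\mathbb E[X\mid\mathcal F_k]/\mathbb EX$.

Let $\langle\cdot\rangle_\infty$ be the average over two independent pairs in $\mathbb Z_p^2$, each with density proportional to $1/d_0$. The weights $\omega$, lifted to $\mathbb Z_p^2$, converge to this density in $L^1$, and the correlations converge almost everywhere. Since $\omega_*\to0$, Lemma 8(i) yields
$$
\langle Z\rangle\to\Gamma:=\big\langle(1-\rho^2)^{-1/2}\big\rangle_\infty.
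$$
Let $\rho_k$ be the part of the correlation contributed by the first $k$ levels. A two-dimensional Gaussian integral gives $\mathbb EY_k^2=\langle(1-\rho_k^2)^{-1/2}\rangle_\infty$. By Fatou's lemma, $\liminf_k\mathbb EY_k^2\ge\Gamma$.

From (9) we now obtain
$$
\limsup_N\mathbb E(K_\tau/\tau-Y_k)^2\le1/\tau+\Gamma-\mathbb EY_k^2.
$$
Letting $k\to\infty$ and using martingale convergence,
$$
\limsup_N\mathbb E\,|K_\tau/\tau-X/\mathbb EX|\le\tau^{-1/2}.
$$
Insert this in (14) and let $\tau\to\infty$. ∎

The same family shows that the tail in (1) is optimal. We tilt the random base toward the ordinary one, which also serves as a trial configuration in [11].

**Proposition 11.** *Let $p^{-1/2}<\lambda<1$. There is a constant $C$ such that, for all $t\ge1$,*
$$
\liminf_{N\to\infty}\mathbb P(S\Delta>t)\ge\exp(-Ct^{2/3}).
$$

*Proof.* Let $h$ be a deterministic function on $\mathcal A$, and let $R'$ be the rank of $M+h$. Shift the variable in the numerator of (5) by $h$ and apply Jensen's inequality. Since $\mathbb E\,\mathcal E(M,h)=0$,
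$$
-\log\mathbb P(\Delta>\varepsilon)\le\varepsilon\,\mathbb E\,\mathcal E(M,R')+\mathcal E(h)+\varepsilon^2\,\mathbb E\,\mathcal E(R'). \tag{18}
$$

Let $\mathbf 1_a$ be the indicator of $a$. Up to an additive constant,
$$
R'=\frac12\sum_{\{a,b\}}\operatorname{sgn}\big(M(a)-M(b)+h(a)-h(b)\big)(\mathbf 1_a-\mathbf 1_b).
$$
The density of $M$ is proportional to $e^{-\mathcal E/2}$, so the covariance of $\mathcal E(M,\mathbf 1_a-\mathbf 1_b)$ with $M(a)-M(b)$ equals $2$. Gaussian integration by parts gives
$$
\mathbb E\,\mathcal E(M,R')=2\sum_{\{a,b\}}\phi_{d(a,b)}\big(h(a)-h(b)\big). \tag{19}
$$

Choose $h(a)=L\sum_{i\le N}a_ip^{-i}$ with $L\ge1$. In (3), extend $h$ to the inner vertices by its partial sums, and extend $R'$ by zero. Since $p\lambda^2>1$,
$$
\mathcal E(h)\le p^2L^2\sum_{i\ge1}(p\lambda^2)^{-i}\le CL^2,\qquad\mathcal E(R')\le n^3\lambda^{-2N}=o(n^4).
$$

We bound the contribution of the pairs of overlap $q$ to (19) in two ways. Their common distance is $d\asymp\lambda^q$, so the maximum of $\phi_d$ gives the bound $Cn^2(p\lambda)^{-q}$.

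For the second bound, note that the values of $h$ form a progression of step $L/n$. Patterns with the same first $q+1$ digits form blocks of consecutive terms. A pair of overlap $q$ straddles one of the fewer than $p^{q+1}$ boundaries between blocks. Each boundary is straddled by at most $k$ pairs that are $k$ steps apart. Using $\sum_{k\ge1}ke^{-k^2x^2/2}\le C/x^2$, the contribution is at most
$$
2p^{q+1}\sum_{k\geq1}k\,\phi_d(kL/n)\le Cn^2(p\lambda)^q/L^2.
$$
Summing the smaller of the two bounds over $q$ shows that (19) is at most $Cn^2/L$.

Finally, take $\varepsilon=t/S\asymp t/n^2$. The right side of (18) is then at most $C(t/L+L^2)+o(1)$, and we choose $L=t^{1/3}$. ∎

## 7. Example: Primon base

Following [3], associate to an integer $n$ the mixed base whose radices are its prime factors, with multiplicity and in any order. The base used there for the truncated Primon gas [18] is the case where $n$ is the least common multiple of the integers below a given prime.

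Give each digit the variance $\gamma_i^2=\log p_i$, which is the energy of the corresponding boson. Then $\sigma_q^2=\log(n/n_q)$.

In (15), the terms with $n_q\le\log n$ have $\sigma_q^2\sim\log n$ uniformly, and their coefficients sum to $1-O(1/\log n)$. The other terms add $O(1/\log n)$ to the sum. Hence $S\sim n^2/(2\sqrt{\pi\log n})$.

In (16), the levels with $n_i\le\log n$ have $\Theta_i=O(\log\log n/\log n)$. The other levels contribute at most $1/\log n$ to $\vartheta$. Hence $\vartheta\to0$, and Theorem 9 gives
$$
\mathbb P\Big(\Delta>\frac{2t\sqrt{\pi\log n}}{n^2}\Big)\longrightarrow e^{-t}. \tag{20}
$$
This holds as $n\to\infty$ through all integers, whatever their factorization.

## 8. Conclusions

The almost sure injectivity of the GREM has a sharp quantitative form that is valid on every tree. A single sum over pairs fixes the decoding precision up to universal constants, and its convergence decides whether a countable set of patterns can be decoded at finite precision. A second sum decides whether the smallest gaps follow the Poisson statistics of independent energies.

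Theorem 1 and Lemmas 2 and 5 use only the sign of the weights in (3), so they hold for the Gaussian free field on any finite connected network. The recursion in Theorem 6 needs a tree, and we leave open whether (1) holds on all networks.
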